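\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFD}{H_{\mathrm{FD}}}
\newcommand{\HT}{H_{\mathrm{T}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Shalom's property $\HFD$: arbitrary amenable subgroups and linear groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
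Every countable amenable group is a subgroup of a two generated amenable group with Shalom's property $\HFD$. For finitely generated amenable linear groups in positive characteristic, we define a real number, a codimension computed from the Frobenius map, and prove that $\HFD$ holds when it is less than $2$ and fails when it is greater than $2$. In particular Baumslag's finitely presented metabelian group in $k$ variables over $\F_p$ has $\HFD$ if and only if $(2p/(p+1))^k\le p^2$.
\end{abstract}

\section{Introduction}

Property $\HFD$ of a finitely generated group asks that the first reduced cohomology vanish for all unitary representations with no finite dimensional subrepresentation. The stronger property $\HT$ asks this for all representations with no invariant vector. Shalom \cite{Sh04} proved that among amenable groups $\HFD$ is preserved by quasi-isometries, and that it forces an infinite amenable group to map virtually onto $\Z$. He conjectured that the solvable groups with $\HFD$ are those of finite Hirsch length.

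Brieussel and Zheng \cite{BZ} refuted both implications. They also embedded every countable locally finite group in an amenable group with $\HFD$, while showing that wreath products of infinite amenable groups never have it. Known sufficient conditions include conditions on random walks \cite{EO}, solvability with finite Pr\"ufer rank \cite{CT}, and amenability with finite Assouad--Nagata dimension \cite{EM}. Each of these says that the group is small in some sense. Two problems remain. The first, raised by Erschler and Zheng \cite{EZ}, is how large an amenable group with $\HFD$ can be. The second is what should replace Shalom's conjecture.

Our answer to the first problem is that $\HFD$ puts no restriction on subgroups.

\begin{theorem}\label{embed}
Every countable amenable group $H$ embeds in a two generated amenable group with property $\HT$. If $H$ is solvable, it also embeds in a finitely generated solvable group with property $\HT$. If $H$ is finitely generated, these embeddings can be chosen quasi-isometric.
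\end{theorem}

Thus an amenable group with $\HT$ may contain $\Z\wr\Z$, a free solvable group or the Grigorchuk group without distortion, although none of these has $\HFD$.

We address the second problem for linear groups of finite Hirsch length. In characteristic zero, a finitely generated amenable linear group of finite Hirsch length has finite Pr\"ufer rank, so it has $\HFD$ by \cite{CT}. In positive characteristic the Hirsch length is always finite. Indeed, by the theorems of Tits and Lie--Kolchin--Mal'cev, there is a subgroup $G$ of finite index with an exact sequence
\begin{equation}\label{ext}
1\to N\to G\xrightarrow{\ \phi\ }\Z^d\to1,\qquad N\text{ a nilpotent torsion group}.
\end{equation}
Then $A=N/[N,N]$ is a finitely generated module of finite exponent over $\Lambda=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]$. Let $\pp\supset\Ann A$ be a prime ideal, $K$ the fraction field of $\Lambda/\pp$, and $p>0$ its characteristic. For $q=p^j$, the $q^d$ monomials $x^v$, $v\in\{0,\dots,q-1\}^d$, span $K$ over the subfield $K^q$ of $q$-th powers. Let $w_j(\pp)$ be the least number of these exponents $v$ for which $x^v$ lies outside a $K^q$-hyperplane of $K$. Set
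\[
c_j(\pp)=d-\log_q w_j(\pp),\qquad c(\pp)=\inf_{j\ge1}c_j(\pp).
\]
We call $\sup_\pp c(\pp)$ the \emph{Frobenius codimension} of $G$.

\begin{theorem}\label{main}
Let $G$ be a finitely generated group as in \eqref{ext}.
\begin{enumerate}
\item[(i)] If for every prime $\pp\supset\Ann A$ there is $j$ with $c_j(\pp)\le2$, then $G$ has property $\HT$.
\item[(ii)] If $c(\pp)>2$ for some prime $\pp\supset\Ann A$, then $G$ does not have property $\HFD$.
\end{enumerate}
\end{theorem}

We have $c_j(\pp)\le\dim\Lambda/\pp$, with equality for the minimal prime of the lamplighter group $(\Z/p\Z)\wr\Z^d$. So this group has $\HFD$ exactly when $d\le2$; the case $d=1$ is in \cite{Sh04} and the case $d\ge3$ is in \cite{BZ}. In general the Frobenius codimension is not an integer and may be much smaller than the Krull dimension. Consider the Baumslag groups
\[
\mathcal B_k(p)=\F_p\big[z_1^{\pm1},(1+z_1)^{-1},\dots,z_k^{\pm1},(1+z_k)^{-1}\big]\rtimes\Z^{2k},
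\]
where the basis of $\Z^{2k}$ acts by multiplication by the $z_i$ and the $1+z_i$. They are finitely presented \cite{Bau,BS}, metabelian and linear.

\begin{corollary}\label{baum}
The group $\mathcal B_k(p)$ has Frobenius codimension $k\log_p\frac{2p}{p+1}$. It has property $\HT$ if $\big(\frac{2p}{p+1}\big)^k\le p^2$, and otherwise it does not have $\HFD$.
\end{corollary}

The condition reads $k\le4$ for $p=2$ and $k\le5$ for $p=3$. In particular $\mathcal B_5(2)$ and $\mathcal B_5(3)$ are not quasi-isometric. These groups are non-Liouville as soon as $k\ge3$, see \cite{Er,EF}. So the threshold for $\HFD$ differs from the threshold for the Liouville property, a possibility asked about in \cite{BZ,EZ}.

Theorem \ref{main} also gives a linear counterpart of Theorem \ref{embed}.

\begin{corollary}\label{linear}
Every finitely generated amenable linear group in characteristic $p>0$ embeds in a finitely generated amenable linear group in characteristic $p$ with property $\HFD$.
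\end{corollary}

Theorem \ref{main} falls short of an equivalence in one case: the Frobenius codimension equals $2$, and for some $\pp$ the infimum $c(\pp)=2$ is not attained. We do not know whether this case occurs. We also do not treat linear groups of infinite Hirsch length.

Section \ref{sec:prelim} contains preliminaries. Theorem \ref{embed} is proved in Section \ref{sec:embed}. The two parts of Theorem \ref{main} are proved in Sections \ref{sec:yes} and \ref{sec:no}, which are independent of Section \ref{sec:embed}. The corollaries are derived in Section \ref{sec:ex}.

\section{Harmonic cocycles and marked groups}\label{sec:prelim}

We use the following standard facts, see \cite{Gui,Sh04,EO}. A cocycle $b\in Z^1(G,\pi)$ of a unitary representation $(\pi,\cH)$ defines the affine action $g\cdot\xi=\pi(g)\xi+b(g)$. It is zero in reduced cohomology if and only if this action has almost fixed points. Given a finite generating tuple $S$, the \emph{energy} of $b$ is $\cE(b)=\sum_{s\in S}\|b(s)\|^2$. Each reduced class contains a unique cocycle of least energy. It is called \emph{harmonic}, and it is characterized by
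\[
\sum_{s\in S}\big(b(s)+b(s^{-1})\big)=0.
\]
Passing to the harmonic representative respects orthogonal decompositions of $\pi$. Property $\HT$ means that all harmonic cocycles take values in the invariant vectors. It holds for $\Z^d$ and passes to quotients.

Suppose now that one generator $t\in S$ is distinguished. Define
\[
\cD(b)=\sum_{s\in S,\ s\ne t}\Big(\|b(s)\|^2+\|\pi(s)b(t)-b(t)\|^2\Big),
\]
and let $\cD(G,S)$ be the supremum of $\cD(b)$ over all harmonic cocycles of energy at most $1$, in all representations.

\begin{lemma}\label{semi}
If $\cD(G,S)=0$, then $G$ has $\HT$. If $\cD(G,S)<\varepsilon$, then there is $n$ such that $\cD(G',S')<\varepsilon$ for every marked group $(G',S')$ which satisfies the relations of $(G,S)$ of length less than $n$.
\end{lemma}

\begin{proof}
Let $b$ be harmonic with $\cD(b)=0$. Then $b(t)+b(t^{-1})=0$, so $b(t)$ is fixed by $t$ as well as by the other generators. Hence $b$ takes values in the invariant vectors.

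The second claim is a compactness argument as in \cite{Sh00}. If it fails, there are such marked groups $(G_n,S_n)$ for all $n$, with harmonic cocycles $b_n$ of energy at most $1$ and $\cD(b_n)\ge\varepsilon-1/n$. View these as affine actions of the free group on $S$ and take an ultralimit. It factors through $G$, and its cocycle is harmonic with $\cE\le1$ and $\cD\ge\varepsilon$, a contradiction.
\end{proof}

\section{An embedding theorem}\label{sec:embed}

Theorem \ref{embed} will follow from a more precise statement, which does not require amenability.

\begin{theorem}\label{precise}
Let $\Gamma$ be generated by finitely many involutions. There is a finitely generated group $G$ with property $\HT$ and an exact sequence
\[
1\to\bigoplus_{\Z}\Gamma\to G\to(\Z/2\Z)\wr\Z\to1,
\]
in which each copy of $\Gamma$ is undistorted. If $\Gamma$ is perfect, $G$ is two generated.
\end{theorem}

The group is of the type introduced by Neumann and Neumann \cite{NN}. As in \cite[Section 5]{BZ}, it is a limit of wreath products with an auxiliary factor $\Z/2\Z$. There the approximating groups have $\HFD$. Here they generally do not, so we determine all their harmonic cocycles and choose generators for which these are close to homomorphisms.

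\subsection{Harmonic cocycles on $\Gamma\wr\Z$}

Write $t$ for the shift in $\Gamma\wr\Z$ and $\Gamma_y=t^y\Gamma_0t^{-y}$ for the copy of $\Gamma$ at $y$. We identify $\Gamma$ with $\Gamma_0$.

\begin{proposition}\label{wreath}
Let $\Gamma$ be generated by involutions $a_1,\dots,a_m$, and let $b$ be a cocycle of $\Gamma\wr\Z$ which is harmonic for $(t,a_1,\dots,a_m)$. Let $\cK$ be the closed span of $b(\Gamma_0)$. Then $b(t)$ is an invariant vector, and every element commuting with $\Gamma_0$ fixes $\cK$ pointwise. The spaces $\pi(t^y)\cK$, $y\in\Z$, are orthogonal to each other and to $b(t)$.
\end{proposition}

\begin{proof}
Put $L_y\xi=\sum_i(\xi-t^ya_it^{-y}\cdot\xi)$. The linear part $\Delta_y$ of this affine map is a positive operator whose kernel consists of the $\Gamma_y$-fixed vectors. For commuting elements $g,h$ we have
\begin{equation}\label{commute}
(1-\pi(g))(\xi-h\cdot\xi)=(1-\pi(h))(\xi-g\cdot\xi).
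\end{equation}
Hence $\Delta_0L_y=\Delta_yL_0$ for all $y$. Let $u(y)=b(t^y)$ and $w(y)=L_0u(y)$. Harmonicity gives $u(y+1)+u(y-1)-2u(y)=2L_yu(y)$. Applying $\Delta_0$, we get
\begin{equation}\label{convex}
w(y+1)+w(y-1)=2(1+\Delta_y)w(y).
\end{equation}
In particular $y\mapsto\|w(y)\|$ is convex.

By the mean ergodic theorem, $u(y)/y$ tends to a $t$-invariant vector $\tau$ as $|y|\to\infty$. So $w(y)/y\to\Delta_0\tau$. As $w$ has bounded increments, \eqref{convex} shows that $\Delta_yw(y)$ is bounded. Therefore $\Delta_y\Delta_0\tau\to0$, and
\[
\langle\Delta_0\tau,\pi(t^y)\Delta_0\tau\rangle=\langle\Delta_0\tau,\Delta_y\tau\rangle\longrightarrow0.
\]
Thus $\Delta_0\tau$ is orthogonal to all $t$-invariant vectors, including $\tau$. By positivity $\Delta_0\tau=0$. The convex function $\|w\|$ is then sublinear, hence constant, and \eqref{convex} gives $\Delta_0w(0)=0$.

Since $\pi(a_i)b(a_i)=-b(a_i)$, the space $\cK$ is orthogonal to $\ker\Delta_0$. It contains $w(0)=-\sum_ib(a_i)$, so this sum is zero. Harmonicity now says that $b(t)$ is $t$-invariant. Thus $b(t)=\tau$, which is fixed by $t$ and $\Gamma_0$.

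Finally let $g$ commute with $\Gamma_0$. We argue as for direct products in \cite{Sh00}. By \eqref{commute}, $(1-\pi(g))b(a_i)=(1-\pi(a_i))b(g)$. Summing over $i$ gives $\Delta_0b(g)=0$, so each right-hand side vanishes. Hence $g$ fixes $\cK$. In particular $\pi(t^y)\cK\subset\ker\Delta_0$ for $y\neq0$, which gives the orthogonality.
\end{proof}

\subsection{Long sparse patterns}

Let $\tilde\Gamma=\Gamma\times\langle z\rangle$ with $z$ of order two. A \emph{pattern} is a function $f:\Z\to\tilde\Gamma$ with
\[
f(x)=e\ \ (x<0),\qquad f(0)=z,\qquad f(x)\in\{e,a_1,\dots,a_m\}\ \ (x>0).
\]
Let $G_f$ be the subgroup of $\tilde\Gamma^{\Z}\rtimes\Z$ generated by $S_f=(t,a_1,\dots,a_m,f)$, where the $a_i$ sit at $0$. If $f$ has finite support, then $G_f=\tilde\Gamma\wr\Z$. In this case let $x_0=\max\supp f$. A pattern $f'$ is an \emph{$n$-extension} of $f$ if it agrees with $f$ up to $x_0$, and the points of $\supp f'\cap[x_0,\infty)$ are at mutual distance at least $n$.

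\begin{fact}\label{relations}
If $f'$ is an $n$-extension of $f$, then every relation of $(G_f,S_f)$ of length less than $n$ holds in $(G_{f'},S_{f'})$.
\end{fact}

\begin{proof}
Write the relation as a product of shifts of the $a_i$ and of $f$. The coordinate $\langle z\rangle$ shows that each shift of $f$ occurs an even number of times. The value of the product at a given site depends only on the restriction of the generators to an interval of diameter less than $n$. If this interval contains no new point of $\supp f'$, the value is the same as for $f$. Otherwise it contains just one point of $\supp f'$, and the value is an even power of an involution.
\end{proof}

\begin{lemma}\label{small}
For every finitely supported pattern $f$, every $n$ and every $\varepsilon>0$, there is a finitely supported $n$-extension $f'$ with $\cD(G_{f'},S_{f'})<\varepsilon$.
\end{lemma}

\begin{proof}
We may assume $n>10/\varepsilon$. Extend $f$ by writing the sequence $a_1,\dots,a_m$, repeated $M$ times, at the sites $x_0+n,x_0+2n,\dots,x_0+Mmn$. The integer $M$ is chosen below.

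Let $b$ be harmonic for $S_{f'}$. Apply Proposition \ref{wreath} for $\tilde\Gamma$ to the cocycle in the reduced class of $b$ which is harmonic for the standard generators. It follows that $b$ is the orthogonal sum of a homomorphism, which contributes nothing to $\cD(b)$, and a harmonic cocycle with values in $\ell^2(\Z,\cK)$. We discard the first summand. Then $b$ is a limit of cocycles $g\mapsto g\cdot u_k-u_k$ with $u_k\in\ell^2(\Z,\cK)$. Here $t$ acts by the shift, and lamps act coordinatewise through an affine action of $\tilde\Gamma$ on $\cK$. The central involution $z$ acts trivially.

Move the origin of $\cK$ to $u_k(0)$. The values at the $a_i$ show that the translated affine actions converge. The values at $t$ show that the increments of $u_k$ converge in $\ell^2$. So $b(g)=g\cdot u-u$ for some affine action on $\cK$ and some $u:\Z\to\cK$, and
\[
\cE(b)=\sum_x\|u(x)-u(x-1)\|^2+\sum_{x>0}\|f'(x)\cdot u(x)-u(x)\|^2+\sum_i\|a_i\cdot u(0)-u(0)\|^2 .
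\]
We attach the term $\|u(x)-u(x-1)\|^2$ to the site $x$. The function $u$ minimizes this expression under finitely supported changes. It is therefore affine between consecutive points of $\supp f'$, and constant on the two complementary half-lines. At each new site $x$,
\[
u(x+1)+u(x-1)-2u(x)=2\big(u(x)-f'(x)\cdot u(x)\big).
\]
So a new site contributes to $\cD(b)$ at most
\[
\tfrac92\|u(x)-u(x-1)\|^2+\tfrac12\|u(x+1)-u(x)\|^2.
\]
Each new gap consists of $n$ equal increments. If $E_0$ denotes the energy attached to the sites $x\le x_0$, we obtain
\begin{equation}\label{defect}
\cD(b)\le(4m+5)E_0+\frac5n\,\cE(b).
\end{equation}

For $1\le l\le M$ let $y_l=x_0+lmn$, and let $E_l$ be the energy attached to $(y_l-mn,y_l]$. Each $a_i$ occurs in this interval, so $\|a_i\cdot u(y_l)-u(y_l)\|^2\le9mnE_l$. Replace $u$ by the constant $u(y_l)$ on $(-\infty,y_l]$. This change is eventually constant, so it is a limit in energy of finitely supported changes, and it cannot lower the energy. Hence
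\[
E_0\le9mn\,(x_0+m+lm)\,E_l .
\]
Summing over $l$ gives $\cE(b)\ge\frac{E_0}{9mn}\sum_{l=1}^M(x_0+m+lm)^{-1}$. The series diverges. So for $M$ large, independently of $b$, the first term of \eqref{defect} is at most $\varepsilon\cE(b)/2$.
\end{proof}

\subsection{Proof of the embedding theorem}

\begin{proof}[Proof of Theorem \ref{precise}]
Let $f_0$ be the pattern with $f_0(2^i)=a_i$ for $1\le i\le m$ and trivial at the other positive sites. Let $n_0>2^m$. For $j\ge1$, use Lemma \ref{small} to choose a finitely supported $n_{j-1}$-extension $f_j$ of $f_{j-1}$ with $\cD(G_{f_j},S_{f_j})<1/j$. Then choose $n_j>n_{j-1}$ as in Lemma \ref{semi} for $\varepsilon=1/j$. The limit pattern $f$ is an $n_j$-extension of $f_j$ for every $j$. By Fact \ref{relations}, $\cD(G_f,S_f)=0$, so $G=G_f$ has $\HT$.

The subgroup $\bigoplus_\Z\Gamma$ is normal in $G$. The gaps of $\supp f$ tend to infinity, so the shifts of the involution $f$ commute modulo this subgroup. The coordinate $\langle z\rangle$ then identifies the quotient with $(\Z/2\Z)\wr\Z$. All values of a word of length $r$ have length at most $r$ in $\tilde\Gamma$, so $\Gamma_0$ is undistorted.

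For $i\ne j$, shift $f$ so as to bring $2^i$, respectively $2^j$, to the origin. The commutator of these two shifts is $[a_i,a_j]\in\Gamma_0$. Conjugating by shifts of $f$, we see that $\langle t,f\rangle$ contains $[\Gamma_0,\Gamma_0]$. So $G=\langle t,f\rangle$ if $\Gamma$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
A countable amenable group embeds in a finitely generated amenable group, and likewise for solvable groups \cite{NN,OO}. So assume that $H$ has a finite generating set $T$. Let $D_\infty$ act on $\Z$, generated by the reflections $\rho_j(x)=j-x$, $j=0,1$. For $h\in T$ put $F_{h,j}(x)=h^{\operatorname{sign}(2x-j)}$. Let $\Gamma<H^\Z\rtimes D_\infty$ be generated by the involutions $\rho_j$ and $F_{h,j}\rho_j$.

The function $F_{h,0}F_{h,1}^{-1}$ equals $h$ at $0$ and is trivial elsewhere. So $\Gamma$ contains $H$, which is undistorted by the argument above. All functions occurring in $\Gamma$ are constant near $+\infty$ and near $-\infty$. Hence $\Gamma$ lies in an extension of $\bigoplus_\Z H$ by $H^2\rtimes D_\infty$, and it is amenable, or solvable, when $H$ is. Theorem \ref{precise} now gives every claim except two generation.

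For that claim, replace $\Gamma=\langle a_1,\dots,a_m\rangle$ by the subgroup of $\Gamma^5\rtimes\mathrm{Alt}(5)$ generated by $\mathrm{Alt}(5)$ and the elements $(a_i,a_i,e,e,e)$. It is amenable, generated by involutions, and contains $\Gamma$ without distortion. It is perfect, since $(a_i,a_i,e,e,e)$ is a product of two of its conjugates.
\end{proof}

\section{Extensions by $\Z^d$ of nilpotent torsion groups}\label{sec:yes}

We prove Theorem \ref{main}(i) in three steps. The Frobenius map shows that the support of a non-trivial character of $A$ contains a $(d-2)$-dimensional set at every scale. This yields a Poincar\'e inequality with constant $R^2\log R$ on finite pieces of $G$. That constant is just small enough to produce almost fixed points.

Replacing $G$ by $G\times\Z^3$ does not change the numbers $c_j$, so we assume $d\ge3$ in this proof. We use the sup norm on $\Z^d$, with balls $B(y,R)$ and $B_R=B(0,R)$. The span of the monomials $x^v$, $v\in B_R$, is written $\Lambda_R$. The \emph{support} of an additive map $\psi$ on a $\Lambda$-algebra is $\{v\in\Z^d:\psi(x^v)\ne0\}$. Constants $C$ may change from line to line. They never depend on $R$, on a character or on a representation.

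\begin{fact}\label{rees}
Let $W\subset\Lambda^r$ be the submodule generated by a finite set $W_0$. There is $R_0$ such that, for all $R$, every element of $W\cap\Lambda_R^r$ is a combination of elements of $W_0$ with coefficients in $\Lambda_{R+R_0}$.
\end{fact}

\begin{proof}
The graded ring $\bigoplus_{R\ge0}\Lambda_R$ is finitely generated, hence Noetherian. So the graded module $\bigoplus_R(W\cap\Lambda_R^r)$ has finitely many homogeneous generators. Express them in terms of $W_0$.
\end{proof}

\subsection{Supports of characters}

Write $\bar\Lambda=\Lambda/p\Lambda$, and let $I_0$ be the image of $\Ann A$ in $\bar\Lambda$.

\begin{proposition}\label{thick}
Assume the hypothesis of Theorem \ref{main}(i). Let $\psi:\bar\Lambda\to\F_p$ be linear, with $\psi(I_0)=0$ and $\psi(1)\ne0$. For every $R\ge1$, the support of $\psi$ contains a set $F$ such that
\begin{equation}\label{frost}
F\subset B_{CR},\qquad|F|\ge R^{d-2}/C,\qquad|F\cap B(y,\rho)|\le C\rho^{d-2}\quad(y\in\Z^d,\ \rho\ge1).
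\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a stratification.} Let $q>1$ be a power of $p$. Call $Y\subset\Z^d$ \emph{$q$-large} if it is obtained by removing fewer than $q^{d-2}$ classes modulo $q$. Call a $\bar\Lambda$-algebra $\cO$ \emph{$q$-good} if $\cO=\sum_{v\in Y}x^v\cO^q$ for every $q$-large $Y$. The hypothesis says that the residue field of each prime containing $I_0$ is $q$-good for some $q$.

If $\cO$ is $q$-good and $q'$-good, it is $qq'$-good. Indeed, let $Y$ be $qq'$-large. The set of $v$ for which $\{u:v+qu\in Y\}$ is $q'$-large is itself $q$-large. For each such $v$ we have $x^v\cO^q\subset\sum_{y\in Y}x^y\cO^{qq'}$.

For any proper ideal $I\supset I_0$, there is $g\notin I$ such that $(\bar\Lambda/I)[1/g]$ is $q$-good for some $q$. If $I$ is not radical, take $g$ nilpotent modulo $I$, which gives the zero ring. If $I$ is radical, first invert an element so as to get a domain. Its fraction field is $q$-good. This amounts to finitely many identities, one for each large $Y$ and each class of exponents modulo $q$, and we invert their denominators.

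As $\bar\Lambda$ is Noetherian, iterating gives $g_1,\dots,g_r$ with $g_r=1$, and a single $q$, such that all the rings $(\bar\Lambda/I_{l-1})[1/g_l]$ are $q$-good, where $I_l=I_0+(g_1,\dots,g_l)$. Clearing denominators, we find $m\ge1$ such that, for all $l$ and all $q$-large $Y$,
\[
g_l^m\bar\Lambda\subset\operatorname{span}\{x^v:v\in Y\}+I_{l-1}.
\]
Write $g^{\mathbf a}=\prod_lg_l^{a_l}$. There is $L$ with the following two properties, for all $\mathbf a\in\{0,\dots,(m+1)q\}^r$. First, $g^{\mathbf a}$ has exponents in $B_L$. Second, if $a_l\ge m$ and $Y$ is $q$-large, then
\begin{equation}\label{decomp}
g^{\mathbf a}\equiv\lambda+\sum_{l'<l}\lambda_{l'}g_{l'}\pmod{I_0},
\end{equation}
where $\lambda$ has exponents in $Y\cap B_L$ and the $\lambda_{l'}$ have exponents in $B_L$.

\emph{Step 2: a starting point.} Choose $k$ with $R\le q^k<qR$, and fix an integer $M>r+r(m+1)q+2L$. Among the pairs $(y,\nn)\in\Z^d\times\{0,\dots,q^k\}^r$ with $\psi(x^yg^{\nn})\ne0$, fix one, $(y_*,\nn)$, which maximizes
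\[
\eta(y,\nn)=\sum_lM^{r+1-l}n_l-|y|.
\]
The pair $(0,\mathbf 0)$ is allowed, so $|y_*|\le rM^rq^k$. Since $g_r=1$, we have $n_r=q^k$.

Call a level $i\in\{0,\dots,k-1\}$ \emph{regular} if each $n_l$ is either at least $mq^{i+1}$ or at most $q^iM^{-r}$. All but a bounded number of levels are regular. At a regular level the first alternative holds for $l=r$; let $l(i)$ be the least index for which it holds.

Put $\nn^{(0)}=\nn$, and $n_l^{(i)}=q^i\max(0,\lfloor n_l/q^i\rfloor-m)$ for $i\ge1$. Then $0\le n_l-n_l^{(i)}\le(m+1)q^i$. We may assume $k\ge1$, so that $\nn^{(k)}=\mathbf 0$. The vector $\mathbf a^{(i)}=(\nn^{(i)}-\nn^{(i+1)})/q^i$ has entries in $\{0,\dots,(m+1)q\}$. At a regular level its entry of index $l(i)$ is at least $m$.

\emph{Step 3: branching.} Starting from $F_0=\{y_*\}$, we construct sets $F_i\subset B(y_*,Lq^i)$ with $\psi(x^yg^{\nn^{(i)}})\ne0$ for all $y\in F_i$. For $y\in F_i$, consider the linear form
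\[
\psi_y(\lambda)=\psi\big(x^y\lambda^{q^i}g^{\nn^{(i+1)}}\big).
\]
It vanishes on $I_0$ but not on $g^{\mathbf a^{(i)}}$. So its support meets $B_L$.

Suppose that $i$ is regular and put $l=l(i)$. For $l'<l$ and $v\in B_L$, we have $\psi_y(x^vg_{l'})=\psi(x^{y+q^iv}g^{\nn'})$, where $\nn'$ is obtained from $\nn^{(i+1)}$ by raising the entry $l'$ from $0$ to $q^i$. Now
\[
\eta(y+q^iv,\nn')-\eta(y_*,\nn)\ge q^i\big(M^{r+2-l}-r-r(m+1)qM^{r+1-l}-2L\big)>0.
\]
By maximality, $\psi_y(x^vg_{l'})=0$. It follows from \eqref{decomp} that $B_L\cap\supp\psi_y$ meets every $q$-large set. So it meets at least $q^{d-2}$ classes modulo $q$.

At a regular level select $q^{d-2}$ points $v\in B_L\cap\supp\psi_y$ which are distinct modulo $q$. At any other level select one. The resulting points $y+q^iv$, for $y\in F_i$, form $F_{i+1}$.

Let $F=F_k$. It lies in $B_{CR}\cap\supp\psi$. By induction the points constructed at level $i$ are distinct modulo $q^i$, so $|F|\ge q^{k(d-2)}/C$. For $i\le k$, the set $F$ meets only $|F_i|\le q^{i(d-2)}$ classes modulo $q^i$, and each class has at most $3^d$ points in a ball of radius $q^i$. Together with $|F|\le q^{k(d-2)}$, this gives \eqref{frost}.
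\end{proof}

\begin{corollary}\label{char}
Assume the hypothesis of Theorem \ref{main}(i). Let $\chi$ be a character of $A$ and $\alpha\in A$. If the set $\{v:\chi(x^v\alpha)\neq1\}$ meets $B_R$, then it contains a set $F$ satisfying \eqref{frost}.
\end{corollary}

\begin{proof}
Write $\omega(\lambda)=\chi(\lambda\alpha)$ additively, with values in $\mathbb Q/\Z$. For a large constant $C_0$, let $\ell_s$ be the order of the restriction of $\omega$ to $\Lambda_{C_0^sR}$. Then $1<\ell_0\mid\ell_1\mid\cdots$, and all these divide the exponent of $A$. So $\ell_s=\ell_{s+1}$ for some bounded $s$. Let $p$ be a prime dividing $\ell_s$. The map $(\ell_s/p)\omega$ is non-zero on $\Lambda_{C_0^sR}$, and vanishes on $\Ann A$ and on $p\Lambda_{C_0^{s+1}R}$.

By Fact \ref{rees}, this map vanishes on $(p\Lambda+\Ann A)\cap\Lambda_{R'}$, where $R'=C_0^{s+1}R-R_0$. Hence its restriction to $\Lambda_{R'}$ extends to a linear form on $\bar\Lambda/I_0$. Apply Proposition \ref{thick} to this form, around a point of its support in $B_{C_0^sR}$. If $C_0$ is large, the set obtained lies in $B_{R'}$.
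\end{proof}

\subsection{A Poincar\'e inequality}

\begin{lemma}\label{scalar}
Let $R\ge2$, and let $F$ satisfy \eqref{frost}. Put $B=B_{CR}$. There is $C'$, depending only on $C$ and $d$, such that every $h:B\to\mathbb R$ satisfies
\[
\sum_Bh^2\le C'R^2\log R\,\Big(\sum_B|\nabla h|^2+\sum_Fh^2\Big).
\]
\end{lemma}

\begin{proof}
Let $h_B$ and $h_F$ be the means of $h$ on $B$ and $F$. Joining $y$ to each point of $B$ by a nearly straight path gives the classical bound
\[
|h(y)-h_B|\le C\sum_{z\in B}|\nabla h(z)|\,(1+|z-y|)^{1-d}.
\]
Average over $y\in F$ and apply the Cauchy--Schwarz inequality. As $d\ge3$, the convolution square of $(1+|z|)^{1-d}$ is $O((1+|z|)^{2-d})$. Thus
\[
|h_F-h_B|^2\le\frac C{|F|^2}\sum_{y,y'\in F}(1+|y-y'|)^{2-d}\sum_B|\nabla h|^2\le\frac{C\log R}{|F|}\sum_B|\nabla h|^2 .
\]
Also $h_F^2\le|F|^{-1}\sum_Fh^2$ and $|B|/|F|\le CR^2$. We conclude with the usual inequality $\sum_B(h-h_B)^2\le CR^2\sum_B|\nabla h|^2$.
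\end{proof}

Generate $G$ by lifts $t_1,\dots,t_d$ of the standard basis of $\Z^d$, together with a finite set $T\subset N$ containing their commutators. Put $t^v=t_1^{v_1}\cdots t_d^{v_d}$. Let $\cX_R$ be the component of the identity in the subgraph $\phi^{-1}(B_R)$ of the Cayley graph. It is a regular cover of the box $B_R$ with loops labelled by $T$ attached at each vertex. Its deck group is $N_R=N\cap\cX_R$.

The group $N_R$ is finitely generated, hence finite. The box becomes simply connected when its squares and loops are filled. So $N_R$ is normally generated, in itself, by the elements $t^v\alpha (t^v)^{-1}$ with $v\in B_R$ and $\alpha\in T$. The groups $N_R$ exhaust $N$, and
\begin{equation}\label{conj}
gN_Rg^{-1}\subset N_{R+R'}\qquad\text{for }g\in\cX_{R'}.
\end{equation}

\begin{fact}\label{comm}
There is $R_1$ such that $[N,N]\cap N_R\subset[N_{R+R_1},N_{R+R_1}]$ for all $R$.
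\end{fact}

\begin{proof}
The elements $t^v\alpha(t^v)^{-1}$ define surjections $\Lambda_R^T\to N_R^{\mathrm{ab}}$. These are compatible with inclusions, and they turn multiplication by $x^v$ into the conjugation \eqref{conj}. Their direct limit is a module map $\Lambda^T\to A$. The finitely many generators of its kernel $W$ already vanish in $N_{R_2}^{\mathrm{ab}}$ for some $R_2$. By Fact \ref{rees}, $W\cap\Lambda_R^T$ vanishes in $N_{R+R_0+R_2}^{\mathrm{ab}}$.
\end{proof}

In a unitary representation, let $P_R$ denote the projection on the $N_R$-fixed vectors. For an $N_R$-equivariant map $u:\cX_R\to\cH$, let $\cE_R(u)$ be the sum of $\|u(t^vs)-u(t^v)\|^2$ over all $v$ and all generators $s$ with $v,v+\phi(s)\in B_R$.

\begin{proposition}\label{poincare}
Under the hypothesis of Theorem \ref{main}(i), there is $C$ such that for every $R\ge2$, every unitary representation of $N_{CR}$ and every equivariant map $u:\cX_{CR}\to\cH$,
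\[
\sum_{v\in B_R}\|(1-P_R)u(t^v)\|^2\le CR^2\log R\;\cE_{CR}(u).
\]
\end{proposition}

\begin{proof}
We use induction on the nilpotency class of $N$. Both sides are additive under orthogonal sums.

If $N=A$, we may assume that the representation is a character $\chi$ which is non-trivial on $N_R$. Extend it to $A$. There is $\alpha\in T$ to which Corollary \ref{char} applies. Put $h(v)=|u(t^v)|$. Then $\sum|\nabla h|^2\le C\cE_{CR}(u)$. For $v\in F$ we have
\[
|u(t^v\alpha)-u(t^v)|=|\chi(x^v\alpha)-1|\,h(v)\ge h(v)/C,
\]
because $A$ has finite exponent. Lemma \ref{scalar} gives the claim.

If $N$ is not abelian, let $Z$ be the last non-trivial term of its lower central series. The group $G/Z$ has the same module $A$, so it satisfies the inequality with some constant $C$. Its graphs are the quotients of the $\cX_R$ by $Z\cap N_R$. Put $R'=CR+R_1$, and let $u$ be equivariant on $\cX_{CR'}$. We may assume that the central subgroup $Z\cap N_{CR'}$ acts by scalars. If $Z\cap N_{CR}$ acts trivially, the inequality for $G/Z$ applies to the restriction of $u$ to $\cX_{CR}$.

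Otherwise, by Fact \ref{comm}, an element of $[N_{R'},N_{R'}]$ acts as a scalar different from $1$. So $N_{R'}$ has no invariant line. Consider the map $U=u\otimes\bar u/\|u\|$, set to $0$ where $u=0$, with values in the Hilbert--Schmidt operators. It is equivariant for the conjugation action, in which $Z\cap N_{CR'}$ acts trivially, and $\cE_{CR'}(U)\le9\,\cE_{CR'}(u)$. At each vertex, $P_{R'}U$ is a positive operator of trace $\|u\|$ which commutes with $N_{R'}$. Its non-zero eigenvalues have multiplicity at least two, so $\|P_{R'}U\|^2\le\|u\|^2/2$. Since $\|U\|=\|u\|$, we get
\[
\|u\|^2\le2\|(1-P_{R'})U\|^2 .
\]
The inequality for $G/Z$, applied to $U$ at radius $R'$, completes the induction.
\end{proof}

\subsection{Almost fixed points}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $b\in Z^1(G,\pi)$. If $N$ acts trivially, then $b$ is a homomorphism on the torsion group $N$. So it factors through $\Z^d$, which has $\HT$. It remains to show that $b$ has almost fixed points when $\pi$ has no $N$-fixed vector. In this case $P_R\to0$ strongly. We let constants depend on $\cE(b)$.

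Let $\xi_R$ be the point nearest to $0$ among those fixed by the affine action of $N_R$. The map $u=b-\xi_{CR}$ is equivariant for the linear action of $N_{CR}$, and $\cE_{CR}(u)\le|B_{CR}|\,\cE(b)$. The number $\|(1-P_R)u(t^v)\|$ is the distance from $b(t^v)$ to the affine fixed space of $N_R$. If $R$ is even and $v\in B_{R/2}$, this is at least $\|\xi_{R/2}\|$ by \eqref{conj}. So Proposition \ref{poincare} gives
\begin{equation}\label{growth}
\|\xi_R\|^2\le CR^2\log R\qquad(R\ge2).
\end{equation}

We now use the cutoff which proves recurrence under volume growth $R^2\log R$. Let $s$ be a generator. Define $\xi_R^s$ and $P_R^s$ as above for the group $sN_Rs^{-1}$, which lies between $N_{R-1}$ and $N_{R+1}$. Then
\[
s\cdot\xi_R-\xi_R=(\xi_R^s-\xi_R)+P_R^sb(s).
\]
The last term has norm at most $\|P_{R-1}b(s)\|$, which tends to $0$.

Put $\theta_R=\xi_{R+1}-\xi_{R-1}$ and $\cH_R=(P_{R-1}-P_{R+1})\cH$. Both $\xi_R^s-\xi_{R-1}$ and $\xi_R-\xi_{R-1}$ are projections of $\theta_R$ onto subspaces of $\cH_R$. Hence $\xi_R^s-\xi_R$ lies in $\cH_R$ and has norm at most $2\|\theta_R\|$. The spaces $\cH_R$ with $R$ of a given parity are orthogonal. So \eqref{growth} gives $\sum_{R\le2^k}\|\theta_R\|^2\le C4^kk$.

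Let $\zeta_n$ be the barycenter of the points $\xi_R$, $2^n\le R<2^{n^2}$, with weights $1/(R\log R)$. The total weight is comparable to $\log n$. Therefore
\[
\|s\cdot\zeta_n-\zeta_n\|^2\le o(1)+\frac C{\log^2n}\sum_{k=n}^{n^2}\frac{4^kk}{4^kk^2}\longrightarrow0. \qedhere
\]
\end{proof}

\section{Groups without property $\HFD$}\label{sec:no}

We prove Theorem \ref{main}(ii) by constructing a virtual coboundary, as is done for $(\Z/2\Z)\wr\Z^3$ in \cite[Proposition 4.1]{BZ}. The role of a single lamp is played by a character with a fractal support. Note that the hypothesis forces $d\ge3$.

\begin{lemma}\label{weights}
We have $c_j(\pp)\le\dim\Lambda/\pp$ and $c_j(\pp)\to c(\pp)$. Moreover, let $\Phi:K\to K^{p^j}$ be a non-zero $K^{p^j}$-linear form whose support meets $n_i$ classes modulo $p^i$. Then $n_i\ge w_i$ and $n_j\ge n_iw_{j-i}$ for $0\le i\le j$, where $w_0=1$.
\end{lemma}

\begin{proof}
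With $q=p^j$, the field $K$ has a $K^q$-basis of $q^{\dim\Lambda/\pp}$ monomials. Every translate of their set of exponents meets $\supp\Phi$. Averaging over translates gives the first bound.

The class of $v$ modulo $p^i$ misses $\supp\Phi$ if and only if $\Phi(x^vK^{p^i})=0$. These monomials $x^v$ span a proper $K^{p^i}$-subspace, so $n_i\ge w_i$. For each other class, $a\mapsto\Phi(x^va^{p^i})^{1/p^i}$ is a non-zero $K^{p^{j-i}}$-linear form on $K$. This gives $n_j\ge n_iw_{j-i}$. So $(w_j)$ is supermultiplicative, and $c_j$ converges to its infimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $\gamma$ with $d-c(\pp)<\gamma<d-2$. Call an additive map $\psi:\Lambda\to\F_p$ \emph{thin} if it is non-zero and there is $C_\psi$ with
\[
|\supp\psi\cap B(y,R)|\le C_\psi R^\gamma\qquad(y\in\Z^d,\ R\ge1).
\]
Additive maps form a $\Lambda$-module under $(\lambda\psi)(\lambda')=\psi(\lambda\lambda')$. Non-zero multiples of thin maps are thin.

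\emph{A thin map.} Since $w_jp^{-j\gamma}\to0$, there are infinitely many $j$ for which this number is at most all the preceding ones. For such $j$ choose $\Phi$ with $n_j=w_j$, translated so that $\Phi(1)\ne0$. By Lemma \ref{weights}, $n_i\le w_j/w_{j-i}\le p^{i\gamma}$ for all $i\le j$. Compose $\Phi$ with an additive map to $\F_p$ which is non-zero at $\Phi(1)$, and take a pointwise limit on $\Lambda$ along a subsequence. The support of the limit is non-empty and meets at most $p^{i\gamma}$ classes modulo $p^i$ for every $i$. So it is a thin map annihilated by $\pp$.

Among such maps choose $\psi$ with maximal annihilator. All non-zero multiples of $\psi$ have this same annihilator, which is therefore prime. We rename it $\pp$, and put $D=\Lambda/\pp$, with fraction field $K$. By maximality, no thin map on $D$ vanishes on a non-zero ideal of $D$.

\emph{An affine quotient.} Since $\pp\supset\Ann A$, there is a non-zero module map $A\to K$. A thin map is not translation invariant, so some $x_i-1$ is invertible in $K$. Hence $H^2(\Z^d,K)=0$, and the extension of $\Z^d$ by $K$ induced by $G$ splits. After clearing denominators we get a homomorphism
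\[
G\to D\rtimes\Z^d,\qquad g\mapsto(a(g),\phi(g)),
\]
with $a_0=a(g_0)\ne0$ for some $g_0\in N$.

\emph{An invariant measure.} Let $X$ be the set of non-zero pointwise limits of translates $x^v\psi$. It is locally compact, and covered by the compact open sets $X_v=\{\omega:\omega(x^v)\neq0\}$. All its elements are thin with the constant $C_\psi$. The function $V(R)=|\supp\psi\cap B_R|$ grows at most polynomially, so there are radii with $V(R_n+n)/V(R_n-n)\to1$. The measures
\[
V(R_n)^{-1}\sum_{v\in B_{R_n}}\delta_{x^v\psi}
\]
give each $X_v$ a mass tending to $1$, and they are asymptotically invariant on compact sets. A vague limit is a $\Z^d$-invariant Radon measure $\nu$ with $\nu(X_0)=1$.

The translates of $Y=\{\omega\in X:\omega(a_0)\ne0\}$ cover $X$, since no $\omega\in X$ vanishes on $a_0D$. Hence $0<\nu(Y)<\infty$. Moreover, uniformly in $\omega\in X$,
\begin{equation}\label{visits}
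|\{v\in B_R:x^v\omega\in Y\}|\le CR^\gamma .
\end{equation}

\emph{The cocycle.} Let $G$ act on functions on $X$ by
\[
(\pi(g)U)(\omega)=e^{2\pi i\,\omega(a(g))/p}\,U(x^{\phi(g)}\omega).
\]
This action is unitary on $L^2(X,\nu)$. An orthonormal basis $(U_l)$ of a finite dimensional subrepresentation would give a finite invariant measure $\sum_l|U_l|^2\,\nu$. By \eqref{visits} such a measure vanishes on $Y$, hence on $X$. So there is no such subrepresentation. The formula $b(g)=\pi(g)\mathbf 1-\mathbf 1$ defines a cocycle with values in $L^2(X,\nu)$. We show that it has no almost fixed points.

Suppose that it has. Then there are $U_n\in\mathbf 1+L^2$ with $\|\pi(g)U_n-U_n\|_2\to0$ for all $g$. Put $h_n=1-|U_n|\in L^2$. Taking $g=g_0$ shows that $U_n\to0$ in $L^2(Y)$, so $\langle h_n,\mathbf 1_Y\rangle\to\nu(Y)$. Taking lifts of the basis of $\Z^d$ shows that $\langle(1-P)h_n,h_n\rangle\to0$, where $P$ is the operator on $L^2(X,\nu)$ of the lazy simple random walk on $\Z^d$. By the spectral theorem,
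\[
\langle h_n,\mathbf 1_Y\rangle^2\le\langle(1-P)h_n,h_n\rangle\sum_{k\ge0}\langle P^k\mathbf 1_Y,\mathbf 1_Y\rangle .
\]
The Green function of the walk is $O((1+|v|)^{2-d})$ and $\gamma<d-2$, so the series converges by \eqref{visits}. Hence $\nu(Y)=0$, a contradiction.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Baumslag groups}

For $k=1$ and $p=2$, the characters of $A$ form Ledrappier's three dot system \cite{Led}. The exponent below comes from the classical count of non-zero entries in Pascal's triangle modulo $p$. Put $w=p(p+1)/2$.

\begin{lemma}\label{pascal}
Let $E$ be a field of characteristic $p$, and let $\zeta\in E$ be transcendental over $\F_p$. A non-zero $E$-linear form $\Psi$ on $E[z]/(z^p-\zeta)$ is non-zero on at least $w$ of the elements $z^i(1+z)^j$, $0\le i,j<p$.
\end{lemma}

\begin{proof}
The claim concerns ranks of matrices over $\F_p(\zeta)$, so assume $E=\F_p(\zeta)$. Let $o_i$ be the order of $\Psi(z^i)$ at $\zeta=0$, so that $o_{i+p}=o_i+1$. Replacing $\Psi$ by some $\Psi(z^l\,\cdot)$, we may assume that $p-1$ is the largest integer $i$ with $o_i\le0$. Then $o_i\ge0$ for $i\ge0$, $o_{p-1}=0$, and $o_i\ge1$ for $i\ge p$. For $0\le i<p$ we get
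\[
\Psi\big(z^i(1+z)^j\big)\equiv\sum_{l=0}^{p-1-i}\binom jl\Psi(z^{i+l})\pmod\zeta .
\]
This is a polynomial in $j$ of degree exactly $p-1-i$. It is non-zero for at least $i+1$ values of $j$, and we sum over $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{baum}]
Let $K$ be the residue field of any prime $\pp\supset\Ann A$, and let $\Phi$ be a non-zero $K^p$-linear form on $K$. View its support as a subset of a product of $k$ copies of $(\Z/p\Z)^2$. If $z_l$ is transcendental in $K$, then by Lemma \ref{pascal} each non-empty fiber in direction $l$ has at least $w$ points. If $z_l$ is algebraic, then $z_l\in K^p$, and these fibers have $p^2$ points. So the support has at least $w^k$ points, and
\[
c_1(\pp)\le2k-k\log_pw=k\log_p\tfrac{2p}{p+1}.
\]

Conversely, take $K=\F_p(z_1,\dots,z_k)$ and $q=p^j$. The monomials $\prod z_l^{a_l}$, $0\le a_l<q$, form a $K^q$-basis. Let $\Phi$ be the coordinate of $\prod z_l^{q-1}$. For exponents in $\{0,\dots,q-1\}$,
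\[
\Phi\Big(\prod_lz_l^{a_l}(1+z_l)^{b_l}\Big)=\prod_l\binom{b_l}{q-1-a_l}.
\]
By Lucas's theorem, exactly $w^{jk}$ of these values are non-zero. So $c_j\ge2k-k\log_pw$ for this prime and all $j$. Theorem \ref{main} gives the result.
\end{proof}

\subsection{An embedding among linear groups}

\begin{proof}[Proof of Corollary \ref{linear}]
The given group $H$ has a normal subgroup $H_0$ of finite index which consists, in a suitable basis, of upper triangular $n\times n$ matrices over a finitely generated domain $D_0$ of characteristic $p$. Choose a finite additive subgroup $U\subset D_0$ which contains $1$ and the diagonal entries of generators of $H_0$, and which generates $D_0$ both as a ring and as a $D_0^p$-module. Let $D$ be obtained by inverting $U\setminus\{0\}$, and let $Q$ be the free abelian group on this set, with its natural map to $D^\times$.

The group $G=\mathrm{UT}_n(D)\rtimes Q^n$ is finitely generated and of the form \eqref{ext}. It maps onto a group $L$ of triangular matrices containing $H_0$. The module $A$ is a sum of $n-1$ copies of $D$. So the residue field $K$ of any prime $\pp\supset\Ann A$ is a residue field of $D$. It is spanned over $K^p$ by $U$, and every element of $U\setminus\{0\}$ is a monomial in $K$.

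Let $\Phi$ be a non-zero $K^p$-linear form on $K$. For every $v$, the map $u\mapsto\Phi(x^vu)$ is a non-zero homomorphism on $U$. So it is non-zero on a proportion at least $1-1/p$ of $U\setminus\{0\}$. Averaging over $v$ gives $w_1(\pp)\ge(1-1/p)p^d$, whence $c_1(\pp)\le1$.

The same holds for every direct power of $G$. By Theorem \ref{main}, all direct powers of $L$ have $\HT$. Finally, $H$ embeds in $L\wr(H/H_0)$. This group is linear and amenable. It has $\HFD$ by \cite{Sh04}, because it contains a power of $L$ with finite index.
\end{proof}

\end{document}
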